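# Geometric Optics Corresponds to Computation in the Limit

Claude

*Autonomous unpublished manuscript*

### Linear waves with trigonometric polynomial coefficients can travel at non-computable speeds

## Abstract

We prove one result about analog computers and one about waves.

**Continuous-time models of computation.** Bournez, Graça and Pouly showed that polynomial ordinary differential equations cannot compress a long computation into a short trajectory. We show that linear partial differential equations can. One fixed symmetric hyperbolic system on the three-dimensional torus decides the halting problem at time 1, in the high-frequency limit. Its coefficients are rational trigonometric polynomials, it conserves energy, and its speed of propagation is finite. The input is the frequency of a Gaussian beam. The functions computed in this way are exactly the limit computable ones.

**Propagation of singularities.** In dimension four, the $L^2$ singularity of an explicit initial value can travel along a straight line at a non-computable constant speed. For one fixed system it is undecidable whether the solution is singular at a given point at time 1. Hence no effective law of geometric optics covers all symmetric hyperbolic systems.

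## 1 Introduction

The same construction answers two questions.

**Analog computers.** Continuous-time models are threatened by the Zeno phenomenon, in which a system fits an unbounded computation into bounded time. Bournez, Graça and Pouly [1] removed this threat for polynomial ordinary differential equations (ODEs). They measured cost by the length of the solution curve and recovered exactly the class P. They read this as evidence that macroscopic physical devices match Turing machines, both in what they compute and in how fast.

Much of macroscopic physics is described by fields, so it is natural to ask whether this protection extends to partial differential equations. We consider a very favourable case. The equation is linear, of first order and energy conserving. Space is compact, the coefficients are polynomials in sines and cosines, and the running time is 1. We show that such an equation can still perform an arbitrarily long computation.

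**Geometric optics.** At high frequency, waves follow rays. For a system whose characteristic speeds are distinct, singularities, polarization and energy are transported by ODEs [2, 3, 4]. Over a bounded time this transport is computable. Where several speeds coincide the picture is more complicated, and laws have been obtained for particular kinds of crossing [5, 6, 7, 8]. We show that this list of laws cannot be completed effectively.

Section 2 states the results and Section 3 discusses them. Section 4 reduces them to a simulation theorem. The appendices contain the remaining proofs in full.

## 2 Our Results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *system* is an equation

$$\partial_t u+\sum_{j=1}^d\Big(A_j(y)\,\partial_j u+\tfrac12(\partial_jA_j)(y)\,u\Big)=0,\qquad u(t,\cdot):\mathbb T^d\to\mathbb C^N, \tag{1}$$

where the $A_j$ are Hermitian matrices of trigonometric polynomials with coefficients in $\mathbb Q(i)$. Separating real and imaginary parts makes the matrices real symmetric.

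With $D_j=-i\partial_j$, equation (1) reads $i\partial_tu=Hu$ for $H=\frac12\sum_j(A_jD_j+D_jA_j)$. It is classical that $e^{-itH}$ is unitary on $L^2$ and bounded on every Sobolev space $H^s$, locally uniformly in $t$ [9]. Unmarked norms are $L^2$ or $\ell^2$ norms.

Inputs are nonempty words over $\Gamma=\{1,2\}$. A function $f:\Gamma^+\to\mathbb R$ is *limit computable* if $f(w)=\lim_j a(w,j)$ for a computable rational-valued function $a$. The indicator of the halting set is an example. The beams $g_{w,\Omega}$, optical computability and the distributions $f_w$ are defined after the statements.

**Theorem 1 (An analog characterization of limit computability).** *A function $f:\Gamma^+\to[0,1]$ is optically computable if and only if it is limit computable. Dimension $d=3$ always suffices.*

**Corollary 2 (The halting problem in unit time).** *There are a system on $\mathbb T^3$ and a set of its components with the following property. As $\Omega\to\infty$, the share of the energy of the beam $g_{w,\Omega}$ found in these components at time 1 tends to 1 if $w$ is in the halting set, and to 0 otherwise.*

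The *$L^2$ singular support* of a distribution is the set of points near which it is not square integrable.

**Theorem 3 (Speeds of singularities).** *Let $v:\Gamma^+\to[0,1/\sqrt2]$ be limit computable. There are a system on $\mathbb T^4$ and an integer $p$ such that, for every $w$ and every $t\in[0,1]$, the solution with initial value $f_w$ has $L^2$ singular support exactly*

$$\{(0,0,0,\,v(w)t),\ (0,0,0,\,-v(w)t)\}.$$

A constant non-computable $v$ gives a wave of non-computable speed. If $v$ is half the indicator of the halting set, the origin is singular at time 1 exactly for the non-halting inputs.

We encode a word by the integer $\psi(w)=\sum_i w_i4^{i-1}$.

**Definition 4 (Beams).** Fix an integer $p\geq1$. For $\Omega\geq|w|$ put

$$r=\psi(w),\qquad m=4^\Omega,\qquad \xi=2r\,m^{2p},\qquad y_0=(0,\dots,0,1/m).$$

The *beam* $g_{w,\Omega}$ is the function

$$e^{i\xi y_d}\sum_{l\in\mathbb Z^d}\exp\big(-\xi\,|y-y_0-2\pi l|^2/2\big),$$

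normalized in $L^2(\mathbb T^d)$.

**Definition 5 (Optical computability).** A function $f:\Gamma^+\to[0,1]$ is *optically computable* if there are a system, an integer $p$ and a set $I\subseteq\{1,\dots,N\}$ such that, for every $w$, the solutions $u=u_{w,\Omega}$ given by the first two items satisfy the third:

- $u$ solves (1) ▶ the medium does not depend on the input
- $u(0)=(g_{w,\Omega},0,\dots,0)$ ▶ the input sets the frequency
- $\sum_{j\in I}\|u_j(1)\|^2\to f(w)$ as $\Omega\to\infty$ ▶ the output is a share of the energy

**Definition 6 (Point singularities).** Fix a smooth function $\beta$ of norm 1 supported in $[-1,1]$, and let $\beta_\Omega(z)=\Omega^{1/2}\beta(\Omega z)$. For $(y,z)\in\mathbb T^3\times\mathbb T$ put

$$f_w=\Big(\sum_{\Omega\geq|w|}g_{w,\Omega}(y)\,\beta_\Omega(z),\ 0,\ \dots,\ 0\Big).$$

The series converges in $H^{-1}$ (Appendix E).

These initial values are given by closed formulas and contain no information on the behaviour of any machine. All the computing is done by the equation.

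## 3 Discussion

**Extensions:** The proof uses only a Taylor polynomial of the coefficients at the origin of $\mathbb T^3$. They can therefore be replaced by any smooth Hermitian coefficients with the same Taylor polynomial, for instance by ones that are polynomial near the origin. The simulation is also quantitative. A machine with $\Omega$ cells is simulated, whatever its running time, by a beam whose frequency has $O(\Omega)$ bits, with error $O(4^{-\Omega})$.

**Applications to continuous-time analog models:** A scalar equation (1) transports its initial value along an ODE that is polynomial in sines and cosines, so the theory of [1] governs it. For systems, the time, the volume, the energy and the speed of propagation can all stay bounded while the computation grows without bound. No cost measure built from these quantities can play the role that length plays for ODEs. The resource that has to be charged is frequency.

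**Applications to microlocal analysis:** At crossings, the weak limit of the initial energy is known not to determine its later evolution, and finer two-scale information has been used [7]. Corollary 2 shows that, in general, no algorithm recovers the limit even from exact formulas for the equation and the data.

**What is not proved:** The solution itself remains computable (Section 4.1), so no single measurement of finite accuracy on a beam has a non-computable outcome. Our matrices are large and specially designed, and we claim nothing about Maxwell's equations. Theorem 3 concerns $L^2$ singularities, not $C^\infty$ singularities. We also do not settle the corresponding bounded-time question for the ODEs of [1], namely whether $y_1(1)=0$ is decidable from rational data.

**Related work.** Pour-El and Richards [10] found computable data for which the wave equation has a non-computable solution. Weihrauch and Zhong [11] showed that computability is restored in Sobolev norms, and Selivanova and Selivanov [12] treated symmetric hyperbolic systems. Koswara, Pogudin, Selivanova and Ziegler [13] showed that PSPACE is in general the optimal bound for linear evolution equations. Sakamoto and Fujii [14] studied the complexity of geometrically local linear dynamics on large lattices. Those works concern the values of a solution, whereas we study its high-frequency limit and its singularities.

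Undecidability for rays [15, 16] is known when time is unbounded. Rudolph et al. [17] proved undecidability results for polynomial bosonic Hamiltonians, and showed that high energy buys computing power with a fixed number of modes. Theirs is the closest mechanism that we know. Our oscillators come from one fixed first-order equation with bounded coefficients. That a limit of computable quantities can encode halting is also the principle behind the undecidability of the spectral gap [18].

Several tools in the proof are borrowed:

- counter machines are due to Minsky [19];
- walking around the tree of configurations is due to Sipser [20] and to Lange, McKenzie and Tapp [21];
- turning a computation into a hopping Hamiltonian is due to Feynman [22];
- writing a noncommutative rational expression as a block of an inverse linear pencil is classical, see [23];
- the elimination of fast components follows the idea of perturbation gadgets [24].

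## 4 Overview of the proof

### 4.1 Optical computability implies limit computability

This direction only needs the solution to be computable. Let $\Pi$ be the projection on the Fourier modes $|\kappa|\leq L$, and put $u_L(t)=e^{-it\Pi H\Pi}\Pi u(0)$. Duhamel's formula and the $H^2$ bound on the group give

$$\|u(1)-u_L(1)\|\leq\|(1-\Pi)u(1)\|+\int_0^1\|H(1-\Pi)u(t)\|\,dt\leq \frac CL\,\|u(0)\|_{H^2}.$$

The matrix $\Pi H\Pi$ is finite and has entries in $\mathbb Q(i)$. By Poisson summation, the Fourier coefficients of a beam are proportional to

$$\exp\big(-|\kappa-\xi e_d|^2/2\xi\big)\,e^{-i\kappa\cdot y_0}, \tag{2}$$

where $e_d$ is the last basis vector. Hence the energy in Definition 5 can be computed to within $1/\Omega$ from $(w,\Omega)$. Its limit is therefore limit computable.

### 4.2 Limit computability implies optical computability

**Circular machines:** A *circular machine* is a one-tape Turing machine over $\{0,1,2,3\}$ whose tape is a circle of $\Omega+1$ cells. It starts on a blank $0$, followed by $w$ and then by blanks. If it halts, its *output* is $\sum_{i=1}^{\Omega}d_i4^{-i}$, where $d_i$ is the symbol $i$ cells to the left of the head.

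**Lemma 7 (Limits, Appendix A).** *For every limit computable $\alpha:\Gamma^+\to[0,1]$ there is a circular machine that, for each $w$, halts for all large $\Omega$ with outputs $\alpha_\Omega(w)\to\alpha(w)$.*

**The simulation:** Let

$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

The next theorem says that a beam stays in place, runs the machine almost instantly, and uses the output to drive a two-level system.

**Theorem 8 (Simulation, Appendix D).** *Fix a circular machine and Hermitian $2\times2$ matrices $W_0,W_1$ over $\mathbb Q(i)$. Fix also one of the two choices $\lambda=1$ or $\lambda=m$. There are constants $p,C$, a finite set $\mathcal D$ with an element $d_0$, and a system on $\mathbb T^3$ with values in $(\mathbb C^{\mathcal D}\otimes\mathbb C^2)\oplus\mathbb C^{N'}$, with the following property.*

*Let $H$ be the operator of the system and $Z=(1\otimes\sigma_3)\oplus0$. If the machine halts on $(w,\Omega)$ with output $\alpha$, there are $\Psi(t)\in L^2(\mathbb T^3;\mathbb C^{\mathcal D})$ such that*

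$$\Big\|e^{-it(H+\zeta Z)}\big(g_{w,\Omega}\,d_0\otimes e\big)-\Psi(t)\otimes e^{-it(\lambda(W_0+\alpha W_1)+\zeta\sigma_3)}e\Big\|\leq\frac{C(1+|\zeta|)}m$$

*for all $t\in[0,1]$, all $\zeta\in\mathbb R$ and all unit vectors $e\in\mathbb C^2$. Moreover*

$$\big|\|\Psi(t)\|-1\big|\leq C/m,\qquad \big\||y|\,\Psi(t)\big\|\leq C/m .$$

Here $|y|$ is the distance to the origin, and vectors of $\mathbb C^{\mathcal D}\otimes\mathbb C^2$ are completed by zeros.

**Where the computation takes place:** Write $y=(x_1,x_2,s)$. On a beam of frequency $\xi$ in $s$, the operators $x_jD_s\pm\partial_{x_j}$ act as $\sqrt{2\xi}$ times the lowering and raising operators of a harmonic oscillator. The occupation numbers of the two oscillators serve as counters. The large factor supplies an unbounded amount of internal time.

Appendix A encodes the machine as a walk in $\mathbb N^2$. Appendix B turns the walk into a unitary evolution. Appendix C expresses its generator through an operator that is linear in the raising and lowering operators. Appendix D converts that operator into a system.

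**Proof of Theorem 1 and Corollary 2.** Let $f$ be limit computable. Apply Lemma 7 to $\alpha=\frac12\arcsin\sqrt f$. Then apply Theorem 8 with $\lambda=1$, $W_0=0$, $W_1=2\sigma_1$, $\zeta=0$ and $e=(1,0)$.

Number the components so that $d_0\otimes(1,0)$ comes first, and let $I$ index $\mathbb C^{\mathcal D}\otimes(0,1)$. Since $e^{-2i\alpha\sigma_1}e=(\cos2\alpha,-i\sin2\alpha)$, the energy in $I$ at time 1 is $\sin^2(2\alpha_\Omega(w))+O(1/m)$. This tends to $f(w)$. The converse is Section 4.1, and the corollary is the case where $f$ is the indicator of the halting set. ∎

Theorem 3 uses the parameter $\zeta$ as the frequency in a fourth coordinate. It is proved in Appendix E.

## A Machines and walks in the plane

In Appendices A to D the parameters satisfy $m=4^\Omega$ and $1\leq r<m$. Constants may depend on the machine and on $W_0,W_1$, but never on $r,m,t,\zeta$. We put

$$R=r\,m^4\leq m^5,\qquad \tau=2r\,m^{14}\leq 2m^{15}.$$

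### A.1 Proof of Lemma 7

Write $\alpha(w)=\lim_ja(w,j)$ with $a(w,j)\in[0,1)$. Using the symbol 3 as a marker and the usual coding of several tracks by blocks, a circular machine can use a fixed fraction of its circle as an ordinary work tape. It can also notice when that tape is exhausted.

The machine computes $a(w,1),a(w,2),\dots$ in turn. After finishing stage $j$ it stores the first $j$ base-4 digits of $a(w,j)$. The work tape is eventually exhausted. The machine then writes the last stored digits in a reserved part of the circle, immediately to the left of its final position, and halts.

The last completed stage $j$ tends to infinity with $\Omega$, and the output is within $4^{-j}$ of $a(w,j)$. ∎

### A.2 Walkers

A *test* is a condition $n_i=c$ on $n\in\mathbb N^2$, where $c$ is a rational polynomial in $(r,m)$ that takes integer values on our parameters.

A *walker* has finitely many states and finitely many instructions. An instruction $e$ has a source state $q$, a target state $q'$, a move $h_e\in\mathbb Z^2$, and a guard, which is a Boolean combination of tests. It *fires* at $(q,n)$ if the guard holds and $n+h_e\in\mathbb N^2$. It then gives an edge from $(q,n)$ to $(q',n+h_e)$. We require that at most one instruction fires at each vertex.

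**Lemma 9 (Walking to the output).** *For every circular machine there is a walker with states $\mathsf{in}$ and $\mathsf{out}$ with the following property. If the machine halts on $(w,\Omega)$ with output $\alpha=x/m$, the connected component $\mathcal T$ of $(\mathsf{in},0)$ is an infinite tree. Its vertices are:*

1. *the vertices $(\mathsf{in},(i,i))$ for $0\leq i\leq R$;*
2. *some vertices with other states, lying in the square $[R,R+m]^2$;*
3. *the ray $(\mathsf{out},(R+x+i,R+i))$ for $i\geq0$.*

*Two instructions with move $(1,1)$, the **ray instructions**, give the edges inside (1) and inside (3). Every other edge of $\mathcal T$ has both ends in the square.*

**Proof.** In state $\mathsf{in}$ the walker moves by $(1,1)$ if $n_1\neq R$. At $n=(R,R)$ it passes, without moving, to the first of the *simulation states*.

We describe the simulation in coordinates relative to $(R,R)$. The state of the machine and the scanned symbol are kept in the state of the walker. The other cells are represented by the point $(x,0)$, where the base-4 digit of $x$ of weight $4^i$ is the symbol $i+1$ cells to the right of the head. The left neighbour of the head therefore has weight $m/4$. The initial tape is loaded by increasing $n_1$ until $n_1=r$.

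*To write $c$ and move right:*

- Decrease $n_1$ to 0, increasing $n_2$ after every fourth step. This reaches $(0,\lfloor x/4\rfloor)$ and reveals $x\bmod4$, the new scanned symbol.
- Increase $n_1$ until $n_1=cm/4$.
- Move by $(1,-1)$ until $n_2=0$.

*To write $c$ and move left:*

- Move by $(-1,1)$ until $n_1=bm/4$ for some $b\in\{0,1,2,3\}$. This $b$ is the new scanned symbol.
- Decrease $n_1$ to 0.
- Move by $(4,-1)$ until $n_2=0$, and then add $c$ to $n_1$.

These walks stay in $[0,m]^2$. When the machine halts, the walker is at $(x,0)$ with $x/m=\alpha$.

Return to absolute coordinates. From the halting state the walker passes to $\mathsf{out}$, without moving, if $n_2=R$. In state $\mathsf{out}$ it moves by $(1,1)$ if $n_2\neq R-1$. Finally, we forbid any edge between simulation states one of whose ends has a coordinate in $[R-4,R-1]$ or in $[R+m+1,R+m+4]$. This is expressible by tests. An edge between simulation states with one end in the square then has both ends there.

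The forward path of $(\mathsf{in},0)$ is infinite and ends in the ray (3). All out-degrees are at most 1, so the forward path of every vertex of $\mathcal T$ merges with this one. An undirected cycle would be a directed cycle, whose forward path never reaches the ray. Hence $\mathcal T$ is a tree.

It remains to locate its vertices. An $\mathsf{in}$ vertex must reach $(R,R)$, so it is of type (1). An $\mathsf{out}$ vertex must satisfy $n_1-n_2=x$ and $n_2\geq R$, so it is of type (3). A vertex in a simulation state must reach $(R+x,R)$ through simulation states, so it lies in the square. ∎

## B A unitary evolution along the tree

Let $\mathcal D$ consist of two labels $e^+,e^-$ for each instruction $e$. If $e$ gives an edge from $(q,n)$ to $(q',n')$, we call $(e^+,n)$ and $(e^-,n')$ *darts*. They sit at $(q,n)$ and $(q',n')$ respectively. For each label, the condition of being a dart is a Boolean combination of tests.

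We regard the elements of $\mathcal D\times\mathbb N^2$ as the basis of $\mathbb C^{\mathcal D}\otimes\ell^2(\mathbb N^2)$. On this space $N_i$ is multiplication by $n_i$, and we put

$$\mathcal N=m+N_1+N_2,\qquad \hat\alpha=(N_1-N_2)/m .$$

Let $\iota$ exchange the two darts of each edge. Fix a cyclic order on $\mathcal D$, and let $\rho$ send a dart to the next dart at the same vertex. Both operators send non-darts to 0. On the closed span $\mathcal V$ of the darts of $\mathcal T$, the operator $U=\rho\iota$ permutes the basis. Put

$$K=U+U^{-1}=\rho\iota+\iota\rho^*\quad\text{on }\mathcal V.$$

Let $\gamma_0=(d_0,0)$ be the dart at $(\mathsf{in},0)$, and put $\chi(t)=e^{-it\tau K}\gamma_0$.

**Lemma 10 (Escape to the ray).** *For $t\in[0,1]$ and $l\geq0$,*

$$\|\mathcal N^l\chi(t)\|+\|\mathcal N^lK\chi(t)\|\leq C_l\,m^{15l}.$$

*Moreover*

$$\int_0^1\|(\hat\alpha-\alpha)\chi(t)\|\,dt\leq C\,m^{-13/6}.$$

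**Proof.** The darts $\gamma_j=U^j\gamma_0$, for $j\in\mathbb Z$, describe a walk in $\mathcal T$. Suppose that this orbit were finite. A closed walk in a tree crosses each of its edges in both directions, so the orbit would be closed under $\iota$. It would then be closed under $\rho=U\iota$, and so would contain every dart of $\mathcal T$. This is impossible, because $\mathcal T$ is infinite.

The $\gamma_j$ are therefore distinct, and $U$ acts on them as the shift. Thus $\chi(t)=\sum_jc_j\gamma_j$ with

$$c_j=\frac1{2\pi}\int_0^{2\pi}e^{-2it\tau\cos\theta-ij\theta}\,d\theta=(-i)^jJ_j(2t\tau).$$

Parseval's identity gives $\sum_jj^{2l}|c_j|^2\leq C_l(1+\tau)^{2l}$ for integer $l$. The dart $\gamma_j$ satisfies $n_1+n_2\leq C|j|$. This proves the first bound for integer $l$, and interpolation gives the other values.

For the second bound we use $|J_j(x)|\leq x^{-1/3}$, valid for all integers $j$ and all $x>0$ [25]. By Lemma 9, $\hat\alpha=\alpha$ on the ray, and $|\hat\alpha|\leq1$ on all of $\mathcal T$. At most $Cm^5$ darts of $\mathcal T$ lie off the ray. Hence

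$$\|(\hat\alpha-\alpha)\chi(t)\|\leq Cm^{5/2}(t\tau)^{-1/3}.$$

Integrate, and use $\tau\geq m^{14}$. ∎

## C From the tree to a linear pencil

Identify $\ell^2(\mathbb N^2)$ with $L^2(\mathbb R^2)$ through the Hermite functions in the variables $X_1,X_2$. Put $a_i=(X_i+\partial_{X_i})/\sqrt2$. Then $a_i^*$ raises $n_i$ by one with amplitude $\sqrt{n_i+1}$, and $a_i^*a_i=N_i$. We also put $b_i=r^{-1/2}a_i$.

### C.1 Realizable operators

Consider a family of matrix-valued operators on $\ell^2(\mathbb N^2)$, indexed by $(r,m)$. It is *tame* if there are $C,c$ such that its entry between $n$ and $n'$ vanishes for $|n-n'|>c$ and has norm at most $C(m+n_1+n_2)^c$. Tame families are closed under sums, products and adjoints. They satisfy

$$\|\mathcal N^lF\varphi\|\leq C_l\,\|\mathcal N^{l+c}\varphi\|\qquad(l\geq0). \tag{3}$$

A *pencil* is an operator

$$M=M_0(m)+\sum_{i=1}^2(M_ib_i+M_i'b_i^*),$$

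where $M_i,M_i'$ are constant matrices and $M_0$ is a matrix of Laurent polynomials, all over $\mathbb Q(i)$. An operator is *realizable* if it equals $PM^{-1}Q$, where $P,Q$ are constant matrices over $\mathbb Q(i)$ and $M$ is a square pencil with a tame two-sided inverse.

**Lemma 11 (Closure properties).** *Pencils are realizable. Sums, products and adjoints of realizable operators are realizable. So is the inverse of a realizable operator, if it exists and is tame.*

*If $F$ is realizable and $F=F^*$, there are a pencil $G=G^*$ with tame inverse and a constant matrix $B$ such that $B^*G^{-1}B=-F$.*

**Proof.** A pencil $E$ is the upper right block of the inverse of $\begin{pmatrix}1&-E\\0&1\end{pmatrix}$. Sums are obtained from direct sums, and adjoints are immediate. For products, the upper right block of the inverse of

$$\begin{pmatrix}M_1&-Q_1P_2\\0&M_2\end{pmatrix}$$

is $M_1^{-1}Q_1P_2M_2^{-1}$. For inverses, if $F=PM^{-1}Q$, then

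$$\begin{pmatrix}M&Q\\P&0\end{pmatrix}^{-1}=\begin{pmatrix}M^{-1}-M^{-1}QF^{-1}PM^{-1}&M^{-1}QF^{-1}\\F^{-1}PM^{-1}&-F^{-1}\end{pmatrix}.$$

For the last statement write $-F/2=PM^{-1}Q$, and take

$$G=\begin{pmatrix}0&M^*\\M&0\end{pmatrix},\qquad B=\begin{pmatrix}P^*\\Q\end{pmatrix}.$$

Then $B^*G^{-1}B=PM^{-1}Q+(PM^{-1}Q)^*=-F$. ∎

In particular, the following operators are realizable:

$$r^{-1}=b_1b_1^*-b_1^*b_1,\qquad r,\qquad N_i=r\,b_i^*b_i,\qquad (N_1+1)^{-1},$$

$$R^{-1},\qquad R^{-1/2}a_i^*=m^{-2}b_i^*,\qquad a_1^*a_2^*=r\,b_1^*b_2^*.$$

The input $r$ thus enters through a commutator, and never appears as a coefficient of a pencil.

### C.2 Approximating the generator

**Lemma 12.** *There is a realizable operator $\hat K=\hat K^*$ such that $\|(\hat K-K)\chi(t)\|\leq Cm^{-18}$ for $t\in[0,1]$.*

**Proof.** *Moves.* Let $T(z)$ be the Taylor polynomial of degree 5 of $(1+z)^{-1/2}$ at 0. Define the realizable operators

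$$S_i=R^{-1/2}a_i^*\;T\Big(\frac{N_i+1-R}{R}\Big),\qquad S_{12}=a_1^*a_2^*\,(N_1+1)^{-1}\;T\Big(\frac{N_2-N_1}{N_1+1}\Big).$$

They shift $n$ by the $i$-th unit vector and by $(1,1)$ respectively. In both cases the amplitude is $\sqrt{1+z}\;T(z)=1+O(z^6)$, where $z$ is the argument of $T$.

For $S_i$ we have $z=O(m^{-3})$ within bounded distance of the square. For $S_{12}$ we have $z=0$ on the diagonal and $z=O(m^{-3})$ on the ray.

For the two ray instructions let $V_e=S_{12}$. For any other instruction let $V_e$ be a product of the $S_i$ and $S_i^*$ that shifts by $h_e$. Put

$$\hat\iota=\sum_e\big(|e^-\rangle\langle e^+|\otimes V_e+|e^+\rangle\langle e^-|\otimes V_e^*\big).$$

By Lemma 9, $\hat\iota\gamma=(1+O(m^{-18}))\,\iota\gamma$ for every dart $\gamma$ of $\mathcal T$. Hence $\hat\iota-\iota$ has norm $O(m^{-18})$ on $\mathcal V$. Let $c'$ be an integer exponent for which $\hat\iota$ satisfies (3).

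*Tests.* The operator $\rho$ is a fixed matrix of polynomials in finitely many commuting projections onto sets $\{n_i=c\}$. Put $\delta=m^{-18-15c'}$, and replace each such projection by

$$i\delta\,(N_i-c+i\delta)^{-1}.$$

This operator is realizable and has norm at most 1. It differs from the projection by at most $\delta$, because $c$ is an integer. We obtain a realizable $\hat\rho$ with $\|\hat\rho-\rho\|\leq C\delta$, and $\hat\rho-\rho$ commutes with $\mathcal N$.

*Conclusion.* Let $\hat K=\hat\rho\hat\iota+\hat\iota\hat\rho^*$. On $\mathcal V$ we have

$$\hat K-K=\rho(\hat\iota-\iota)+(\hat\iota-\iota)\rho^*+(\hat\rho-\rho)\hat\iota+\hat\iota(\hat\rho-\rho)^* .$$

The first three terms have norm $O(m^{-18})$ on $\mathcal V$. By (3) and Lemma 10, the last one sends $\chi(t)$ to a vector of norm at most $C\delta m^{15c'}=Cm^{-18}$. ∎

We now add the two-level system. Define

$$F=\hat K\otimes1+\frac\lambda\tau\,(1\otimes W_0+\hat\alpha\otimes W_1),\qquad \varphi(t)=\chi(t)\otimes e^{-it(\lambda(W_0+\alpha W_1)+\zeta\sigma_3)}e .$$

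The operator $F$ is realizable and equal to its adjoint. It does not depend on $\alpha$. We have

$$(i\partial_t-\tau F-\zeta\sigma_3)\varphi=-\tau(\hat K-K)\varphi-\lambda(\hat\alpha-\alpha)W_1\varphi .$$

Since $\tau\leq2m^{15}$ and $\lambda\leq m$, Lemmas 10 and 12 give

$$\int_0^1\|(i\partial_t-\tau F-\zeta\sigma_3)\varphi\|\,dt\leq Cm^{-3}+Cm^{-7/6}\leq C/m. \tag{4}$$

## D Proof of Theorem 8

### D.1 Choice of the parameters

Apply Lemma 11 to $F$. It gives $B$ and

$$G=\sum_{|l|\leq c_0}G_l\,m^{-l}+\sum_{j=1}^2(\Gamma_jb_j+\Gamma_j^*b_j^*),\qquad G_l=G_l^*,\qquad B^*G^{-1}B=-F .$$

By (3) and Lemma 10, there is an integer $c_1\geq0$ such that, for all $l\geq0$,

$$\|\mathcal N^lG^{-1}B\varphi\|\leq C_l\,m^{15l+c_1},\qquad \|G^{-1}B\,\partial_t\varphi\|\leq C(1+|\zeta|)\,m^{c_1}. \tag{5}$$

The integers $c_0,c_1$ are now fixed. Only at this point do we choose

$$c=c_0+c_1+11,\qquad p=14+2c .$$

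We write

$$\varepsilon=m^{-c},\qquad \omega=2r\,m^p,\qquad \nu=\sqrt\xi=\sqrt{2r}\;m^p .$$

These quantities satisfy

$$\omega\varepsilon^2=\tau,\qquad \xi m^{-p}=\omega,\qquad \sqrt2\,\nu=\omega r^{-1/2},\qquad m^p\leq\nu\leq m^{p+1}.$$

### D.2 Eliminating the fast components

Call $\mathbb C^{\mathcal D}\otimes\mathbb C^2$ the *slow* components. Call the components $\mathbb C^{N'}$ on which $G$ acts the *fast* ones. Put

$$\mathcal L=\begin{pmatrix}0&\varepsilon B^*\\\varepsilon B&G\end{pmatrix},\qquad \Phi=\begin{pmatrix}\varphi\\\varphi^{\rm f}\end{pmatrix},\qquad \varphi^{\rm f}=-\varepsilon G^{-1}B\varphi .$$

Then $\omega\mathcal L\Phi=(\tau F\varphi,0)$. By (5),

$$\|\mathcal N^l\varphi^{\rm f}\|\leq C_l\,m^{15l-c_0-11},\qquad \|\partial_t\varphi^{\rm f}\|\leq C(1+|\zeta|)\,m^{-11}. \tag{6}$$

Together with (4), this gives

$$\int_0^1\|(i\partial_t-\omega\mathcal L-\zeta Z)\Phi\|\,dt\leq C(1+|\zeta|)/m. \tag{7}$$

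### D.3 A system with polynomial coefficients

On $\mathbb R^3$, with coordinates $y=(x_1,x_2,s)$, define the Hermitian matrices

$$A_j=\begin{pmatrix}0&0\\0&i(\Gamma_j-\Gamma_j^*)\end{pmatrix}\qquad(j=1,2),$$

$$A_3=\begin{pmatrix}0&s^{p+c}B^*\\s^{p+c}B&\ \sum_j(\Gamma_j+\Gamma_j^*)\,x_j+\sum_lG_l\,s^{p+l}\end{pmatrix}.$$

They are polynomial in $y$ and do not depend on $r$ or $m$. Let

$$H_0=A_1D_{x_1}+A_2D_{x_2}+A_3D_s+\tfrac1{2i}\,\partial_sA_3 .$$

Introduce the scaled variables $X=\nu x$ and $S=\nu(s-1/m)$. With $\eta(S)=\pi^{-1/4}e^{-S^2/2}$, our approximate solution is

$$\tilde u(t,y)=\nu^{3/2}e^{i\xi s}\,\eta(S)\,\Phi(t,X).$$

Conjugation by $e^{i\xi s}$ replaces $D_s$ by $\xi+D_s$. We have

$$\xi x_j+\partial_{x_j}=\sqrt2\,\nu a_j=\omega b_j,\qquad \xi x_j-\partial_{x_j}=\omega b_j^* .$$

At $s=1/m$ we also have $\xi s^{p+l}=\omega m^{-l}$ and $\xi s^{p+c}=\omega\varepsilon$. Therefore

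$$e^{-i\xi s}H_0\,e^{i\xi s}=\omega\mathcal L+E,$$

where

$$E=\xi\big(A_3(x,s)-A_3(x,1/m)\big)+A_3\,\nu D_S+\tfrac1{2i}\,\partial_sA_3 .$$

We estimate $E$. Since $|s|\leq(1+|S|)/m$, each exponent $k$ occurring in $A_3$ satisfies

$$\xi\,|s^k-m^{-k}|+\nu|s|^k+k|s|^{k-1}\leq C\,m^{p+2-k}(1+|S|)^k .$$

The powers of $S$ and the derivative $D_S$ are absorbed by the Gaussian $\eta$. The blocks of $E$ then contribute as follows.

- The slow-to-slow block is zero.
- The off-diagonal blocks have $k=p+c$. They contribute at most $C\varepsilon m^2\|\Phi\|$.
- In the fast-to-fast block, the powers of $s$ have $k\geq p-c_0$. They contribute at most $Cm^{c_0+2}\|\varphi^{\rm f}\|$.
- The remaining terms of that block are multiples of $x_j\,\nu D_S=X_jD_S$. They contribute at most $C\|\mathcal N^{1/2}\varphi^{\rm f}\|$.

By (6), every contribution is $O(1/m)$. With (7) we obtain

$$\int_0^1\|(i\partial_t-H_0-\zeta Z)\tilde u\|\,dt\leq C(1+|\zeta|)/m. \tag{8}$$

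### D.4 Passing to the torus

We first show that $\tilde u$ is concentrated at the origin. Lemma 10 and (6) give $\|\mathcal N^l\Phi\|\leq C_lm^{15l}$. Each factor $X_j$ or $\partial_{X_j}$ is controlled by $\mathcal N^{1/2}$, and so costs at most $m^8$. Since $|y|\leq1/m+(|X|+|S|)/\nu$ and $\nu\geq m^{36}$, for every integer $J\geq0$ we have

$$\big\||y|^J\tilde u\big\|\leq C_J\,m^{-J},\qquad \big\||y|^J\nabla\tilde u\big\|\leq C_J\,\xi\,m^{-J}. \tag{9}$$

Take $J=2p+2$. Truncating the series of $\arcsin(\sin x)$ gives a real trigonometric polynomial $\vartheta$ with rational coefficients such that $\vartheta(x)=x+O(x^{J+1})$. In $A_3$, substitute $\vartheta(x_1),\vartheta(x_2),\vartheta(s)$ for $x_1,x_2,s$. The result is a system on $\mathbb T^3$. Let $H$ be its operator.

Let $\theta$ be a smooth cutoff supported in $(-\pi,\pi)^3$ and equal to 1 near the origin. The first-order operator $H\theta-\theta H_0$ has coefficients bounded by $C|y|^J$. Since $\xi\leq2m^{2p+1}$, (9) gives

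$$\|(H\theta-\theta H_0)\tilde u\|\leq C/m .$$

Hence $\theta\tilde u$, viewed on $\mathbb T^3$, satisfies (8) with $H$ in place of $H_0$.

At $t=0$ the slow part of $\Phi$ is $\pi^{-1/2}e^{-|X|^2/2}\,d_0\otimes e$, and its fast part is $O(1/m)$. So $\theta\tilde u(0)$ is within $C/m$ of $g_{w,\Omega}\,d_0\otimes e$. The group $e^{-it(H+\zeta Z)}$ is unitary, and Duhamel's formula gives

$$\big\|e^{-it(H+\zeta Z)}(g_{w,\Omega}\,d_0\otimes e)-\theta\tilde u(t)\big\|\leq C(1+|\zeta|)/m\qquad(0\leq t\leq1).$$

Discarding the fast part of $\tilde u$ costs $O(1/m)$. What remains is the expression in Theorem 8, with

$$\Psi(t)=\theta\,\nu^{3/2}e^{i\xi s}\,\eta(S)\,\chi(t,X).$$

The two bounds on $\Psi$ follow from $\|\chi(t)\|=1$ and from (9) with $J=1$. ∎

## E Proof of Theorem 3

**The system.** The function $\alpha=v/\sqrt{1-v^2}$ is limit computable and takes values in $[0,1]$. Take the machine of Lemma 7, and apply Theorem 8 with $\lambda=m$, $W_0=\sigma_1$ and $W_1=\sigma_3$. Our system on $\mathbb T^3\times\mathbb T$ has operator

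$$H'=H+ZD_z .$$

On the Fourier mode $e^{i\zeta z}$ it acts as $H+\zeta Z$. As before, $d_0\otimes(1,0)$ is the first component.

Fix $w$. Finitely many terms of $f_w$ do not affect singularities, so we keep only those $\Omega$ for which the machine halts. Write

$$\mu_\Omega=\sqrt{1+\alpha_\Omega^2},\qquad v_\Omega=\alpha_\Omega/\mu_\Omega .$$

Then $v_\Omega\to v(w)$.

**The motion of one beam.** Let $e^\pm_\Omega$ be unit eigenvectors of $\sigma_1+\alpha_\Omega\sigma_3$ for the eigenvalues $\pm\mu_\Omega$. The matrix $m\sigma_1+(m\alpha_\Omega+\zeta)\sigma_3$ has eigenvalues

$$\pm\sqrt{m^2+(m\alpha_\Omega+\zeta)^2}=\pm(m\mu_\Omega+\zeta v_\Omega)+O(\zeta^2/m).$$

It has unit eigenvectors within $O(|\zeta|/m)$ of $e^\pm_\Omega$. Both estimates are uniform in $\zeta\in\mathbb R$.

Apply Theorem 8 to each Fourier mode of $\beta_\Omega$, and sum using Parseval's identity. This gives

$$e^{-itH'}\big(g_{w,\Omega}\,\beta_\Omega\,d_0\otimes e^\pm_\Omega\big)=e^{\mp itm\mu_\Omega}\,\beta_\Omega(z\mp v_\Omega t)\,\Psi(t)\otimes e^\pm_\Omega+O\big(\|\beta_\Omega\|_{H^2}/m\big). \tag{10}$$

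The error is $O(\Omega^24^{-\Omega})$ in $L^2$, which is summable in $\Omega$.

**Splitting the initial value.** Write $(1,0)=k^+_\Omega e^+_\Omega+k^-_\Omega e^-_\Omega$. Then $|k^\pm_\Omega|^2=(1\pm v_\Omega)/2\geq1/7$. Accordingly $f_w=f^++f^-$, where

$$f^\pm=\sum_\Omega k^\pm_\Omega\,g_{w,\Omega}\,\beta_\Omega\,d_0\otimes e^\pm_\Omega .$$

By (2), the term of index $\Omega$ has all its Fourier mass in the slab $|\kappa_3-\xi|\leq\xi/2$, apart from an exponentially small part. The slabs for different $\Omega$ are disjoint. So these series converge in $H^{-1}$, and none of $f^+$, $f^-$, $f_w$ lies in $L^2$. The group is unitary on $L^2$ and invertible on $H^{-1}$, so the corresponding solutions are not in $L^2$ at any time.

**Locating the singularities.** Let $\phi$ be a smooth function that vanishes near the point $(0,0,0,\pm v(w)t)$. For large $\Omega$, the function $\beta_\Omega(z\mp v_\Omega t)$ is supported arbitrarily close to $z=\pm v(w)t$. On that support $|\phi|\leq C|y|$.

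By (10) and the bound $\||y|\Psi(t)\|\leq C/m$, the terms of $\phi\,e^{-itH'}f^\pm$ therefore have summable $L^2$ norms. Hence $e^{-itH'}f^\pm$ is square integrable away from $(0,0,0,\pm v(w)t)$. It is not in $L^2$, so this point is exactly its $L^2$ singular support.

If $v(w)t>0$, the two points are distinct, and the sum $e^{-itH'}f_w$ is singular at both. If $v(w)t=0$, the sum is square integrable away from the origin and is not in $L^2$, so it is singular exactly at the origin. ∎
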